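\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{One Deviation Suffices:\\ The Welfare of Non-Price Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassidim, Kaplan, Mansour and Nisan proved an ``approximate first welfare
theorem'' for indivisible items sold in simultaneous first price auctions.
It bounds the price of anarchy for three classes of valuations, and its
three parts have usually been proved separately. We derive all of them from
one lemma that holds for arbitrary valuations and is proved with a single
deviation. The resulting bounds are $2\beta$ for $\beta$-fractionally
subadditive valuations, $2$ for subadditive valuations, and $2m$ for general
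valuations on $m$ items. We also show that the last bound is tight up to a
factor of $2$ for mixed Nash equilibria, and up to an additive $2$ for
coarse correlated equilibria.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Why should a market allocate goods well? If some prices clear it, the first
welfare theorem gives the reason in a few lines: every buyer could have
bought his share of the optimal allocation at those prices, and chose not to.

Markets of discrete goods often have no such prices. Hassidim, Kaplan,
Mansour and Nisan \cite{HKMN} proposed to study the mixed equilibria of a
bidding game instead, and showed that an approximate welfare theorem
survives. Is there still one short reason for it? In this paper we give one.

\subsection{The Market Game}

There are $m$ items and $n$ bidders, whose valuations for sets of items are
monotone and commonly known. Everyone submits a bid for every item, and each
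item is sold to a highest bidder at his bid. The \emph{price of anarchy}
(PoA) is the worst ratio between the optimal social welfare and the expected
social welfare of an equilibrium.

\subsection{Upper Bounds}

We prove the main theorem of \cite{HKMN} in the following form.

\medskip\noindent
{\bf Theorem -- The ``Approximate First Welfare Theorem'':}
Under any tie breaking rule, the PoA of mixed Nash, correlated and coarse
correlated equilibria is at most
\begin{enumerate}
\item $2\beta$ for $\beta$-fractionally subadditive valuations;
\item $2$ for subadditive valuations (the bound in \cite{HKMN} is $O(\log m)$);
\item $2m$ for general valuations (the bound in \cite{HKMN} is $4m$).
\end{enumerate}

Group the items into \emph{lots} of at most $k$ items each. The whole theorem
rests on one statement, in which no class of valuations appears.

\medskip\noindent
{\bf Lemma -- ``Splitting'':}
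The optimal allocation can be cut in two, without cutting any lot, so that
the welfares of the two pieces add up to at most $2k$ times the equilibrium
welfare.
\medskip

When every item is its own lot, cutting loses at most a factor $\beta$, and we
get parts 1 and 2. When all the items form one lot, nothing can be cut, and
we get part 3.

These three bounds are known, and the shortest proofs that we are aware of use
three different deviations. For part 1 a bidder bids half of an additive
function that supports his valuation \cite{ST,RST}; the existence of that
function comes from LP duality \cite{Feige}. A refinement of this bid gives
$e/(e-1)$ for $\beta=1$ \cite{ST}, which we do not recover. For part 2,
Feldman, Fu, Gravin and Lucier \cite{FFGL} let a bidder bid an independent
sample of the highest bids of his opponents, and argue by symmetry. For part
3, a bidder in \cite{HKMN} bids twice the expected price of his optimal bundle
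on each of its items, and Markov's inequality is applied. The constant $2m$ is
due to Feige et al.\ \cite{MPH}, who obtain it from a composition theorem for
a hierarchy of valuations.

The closest work is \cite{FFGL}. The independent sample and the symmetry
argument are theirs, and for part 2 alone our proof is a compressed form of
theirs. Bidding the price of a whole set on each of its items comes from
\cite{HKMN}. Our observation is that one sample of the prices of the lots,
shared by all the bidders, replaces all three deviations. The entire theorem
then takes no more work than its second part did. Supporting additive
functions, LP duality, Markov's inequality and separate price distributions
for different bidders are no longer needed.

The proof occupies Section~\ref{sec:upper} and uses no outside result. In
Section~\ref{sec:bayes} the same deviation also gives the Bayesian theorems
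of \cite{HKMN}.

\subsection{Lower Bounds}

Does so short an argument give much away? The bound of $2$ for subadditive
valuations is tight by a construction of Christodoulou, Kov\'acs, Sgouritsa
and Tang \cite{CKST}. For general valuations, the best lower bound that we
know of in the literature is the $\Omega(\sqrt m)$ of \cite{HKMN}, who left
the gap open (see also Table 1 of \cite{CKST}). We close it with two bidders.

\medskip\noindent
{\bf Theorem -- ``The Linear Loss is Real'':}
Under any tie breaking rule, the worst case PoA for general valuations is at
least $m$ for mixed Nash equilibria, and at least $2m-2$ for coarse correlated
equilibria.
\medskip

The mixed equilibrium adapts the strategy of the OR player in the AND-OR game
of \cite{HKMN}. For two items and two identical bidders, Szentes
\cite{Szentes} constructed a continuum of equilibria supported on pairs of
curves. Ours have this shape when $m=2$, and we claim no novelty for that case.

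\subsection{Open Problems}

For mixed Nash equilibria the worst case PoA lies between $m$ and $2m$, and we
do not know the right constant. Our examples also say nothing about the
\emph{best} equilibrium. Can the price of stability be linear in $m$?

\section{Model}

Let $M$ be the set of items. Bidder $i$ has a monotone valuation $v_i$ with
$v_i(\emptyset)=0$, and bids $b_{ij}\ge0$ on item $j$. The item goes to a
highest bidder at the price $p_j=\max_i b_{ij}$. Ties are resolved by an
arbitrary rule, which may be randomized and may depend on all the bids. The
utility $u_i(b)$ is the value of the set that $i$ wins minus its price.

A random bid profile $b$ is a \emph{coarse correlated equilibrium} if
$\E[u_i(b)]\ge\E[u_i(x,b_{-i})]$ for every bidder $i$ and every fixed bid
vector $x$. By averaging, the inequality also holds for a random $x$ that is
independent of $b$. Mixed Nash and correlated equilibria are special cases.

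Write $\SW$ for the expected social welfare of the equilibrium,
$\REV=\E[\sum_j p_j]$ for its revenue, and $U=\sum_i\E[u_i(b)]$. Then
$\SW=U+\REV$. Also $U\ge0$, since every bidder may bid zero.

A valuation $v$ is \emph{$\beta$-fractionally subadditive} if
$v(S)\le\beta\sum_l\lambda_l v(T_l)$ whenever the sets $T_l$, with weights
$\lambda_l\ge0$, cover each item of $S$ with total weight at least $1$. We use
only the case of two sets of weight $1$:
\begin{equation}\label{eq:two}
v(S\cup T)\le\beta\,\bigl(v(S)+v(T)\bigr)\qquad\text{for disjoint } S,T.
\end{equation}
\emph{Subadditive} valuations are those that satisfy (\ref{eq:two}) with
$\beta=1$.\footnote{The proof in \cite{HKMN} is written for $\beta$-XOS
valuations: for every set $R$ there is an additive $a\le v$ with
$v(R)\le\beta a(R)$. This also gives (\ref{eq:two}) at once, by taking
$R=S\cup T$.}

\section{Approximate Welfare Analysis}\label{sec:upper}

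Fix a coarse correlated equilibrium $b$ and an optimal allocation
$O_1,\dots,O_n$, of welfare $\OPT$. For a set of items $S$, let
\[
f(S)=\sum_i v_i(O_i\cap S)
\]
be the welfare of the optimal allocation restricted to $S$. Thus $f$ is
monotone and $f(M)=\OPT$.

\begin{lemma}[Splitting]\label{lem:split}
For any partition of $M$ into lots of size at most $k$, some union of lots $A$
satisfies $f(A)+f(M\setminus A)\le 2k\,\SW$.
\end{lemma}

\begin{proof}
Let $y_j$ be the total price of the lot that contains item $j$. Then
$y_j\ge p_j$ and $\E[\sum_j y_j]\le k\,\REV$. Let $y'$ be an independent copy
of the random vector $y$, and put
\[
A=\{j: y_j\le y'_j\},\qquad B=\{j: y'_j\le y_j\}.
\]
Suppose that bidder $i$ deviates by bidding $y'_j+\epsilon$ on each $j\in O_i$
and $0$ elsewhere. He wins all of $O_i\cap A$, with no ties, and pays at most
the sum of his bids. Hence
\begin{equation}\label{eq:dev}
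\E[u_i(b)]\;\ge\;\E\Bigl[v_i(O_i\cap A)-\sum_{j\in O_i}(y'_j+\epsilon)\Bigr].
\end{equation}
Summing over $i$ and letting $\epsilon\to0$ gives
$\E[f(A)]\le U+k\,\REV\le k\,\SW$. By symmetry $\E[f(B)]=\E[f(A)]$, so
$f(A)+f(B)\le2k\,\SW$ for some outcome. Finally, $A$ is a union of lots and
$M\setminus A\subseteq B$.
\end{proof}

\begin{theorem}\label{thm:main}
We have $\OPT\le2\beta\,\SW$ for $\beta$-fractionally subadditive valuations,
$\OPT\le2\,\SW$ for subadditive valuations, and $\OPT\le2m\,\SW$ for general
valuations.
\end{theorem}

\begin{proof}
For the first two bounds let every item be a lot. By (\ref{eq:two}), applied
to each bidder,
\[
\OPT\le\beta\bigl(f(A)+f(M\setminus A)\bigr)\le2\beta\,\SW.
\]
For the third let $M$ be the only lot. Then either $A$ or $M\setminus A$ is
$M$, so $\OPT=f(M)\le2m\,\SW$.
\end{proof}

This completes the proof of the approximate first welfare theorem. The
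remaining sections contain additional results.

\section{Inefficiency of Equilibria}

Throughout this section $m\ge2$ and there are two \emph{AND bidders}, each of
whom has value $0$ for every set other than $M$. In both examples a bidder
places one high bid on a random item. To be sure of beating it, his opponent
would have to bid high everywhere.

\subsection{The AND-AND Game}

Let both bidders value $M$ at $1$, so that $\OPT=1$. Fix $0<\delta\le1/m$, and
for $x\ge0$ define
\[
H(x)=\min\{1,x/\delta\},\qquad
G(x)=\begin{cases}
\dfrac{(m-1)x}{1-x}\,H(x) & x\le1/m,\\[2mm]
1 & x>1/m.
\end{cases}
\]
These are continuous distribution functions with $G\le H$, and $G$ increases
strictly from $0$ to $1$ on $[0,1/m]$. Each bidder independently draws a
uniform item $J$ and a uniform $\theta\in(0,1)$. He bids $G^{-1}(\theta)$ on
$J$, and $H^{-1}(\theta)=\delta\theta$ on every other item.

\begin{theorem}
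Under every tie breaking rule these strategies form a mixed Nash equilibrium,
and $\SW\le1/m+2m\delta$. Letting $\delta\to0$, the PoA is at least $m$.
\end{theorem}

\begin{proof}
Consider any bid vector $x$ against this strategy. The opponent's bid on each
item has the continuous distribution function $(G+(m-1)H)/m$. So ties have
probability zero, and the expected payment is
\[
\frac1m\sum_j x_j\bigl(G(x_j)+(m-1)H(x_j)\bigr).
\]
Up to ties, $x$ wins $M$ exactly when $\theta<G(x_J)$ and $\theta<H(x_l)$ for
all $l\ne J$. The probability of this is at most $\frac1m\sum_jG(x_j)$, with
equality if
\begin{equation}\label{eq:tight}
G(x_j)\le H(x_l)\quad\text{for all items } j,l.
\end{equation}
The expected utility of $x$ is therefore at most
\[
\frac1m\sum_j\Bigl((1-x_j)G(x_j)-(m-1)x_jH(x_j)\Bigr),
\]
again with equality under (\ref{eq:tight}). The $j$th term is $0$ if
$x_j\le1/m$, and is $1-mx_j<0$ otherwise. So no bid has positive expected
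utility.

Now let $x$ be a bid that the strategy itself produces, with $\theta=\tau$.
Since $G\le H$, all its coordinates lie between $H^{-1}(\tau)$ and
$G^{-1}(\tau)\le1/m$. Thus $G(x_j)\le\tau\le H(x_l)$ for all $j,l$, so $x$ has
expected utility exactly $0$ and is a best response.

If the two bidders draw different items and both bid more than $\delta$ on
them, then each wins the item that he drew and the welfare is $0$. Hence
$\SW\le1/m+2G(\delta)\le1/m+2m\delta$.
\end{proof}

\subsection{Coarse Correlated Equilibria}

Fix $0<\delta\le1/(2m)$. Let bidder 1 value $M$ at $1/2+m\delta$ and let
bidder 2 value it at $m-1$, so that $\OPT=m-1$. Draw one uniform item $J$ and
one uniform $t\in[0,1]$. Bidder 2 bids $t$ on $J$ and $0$ elsewhere, and
bidder 1 bids $\delta$ more than bidder 2 on every item.

\begin{theorem}
Under every tie breaking rule this is a coarse correlated equilibrium, and
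$\SW=1/2+m\delta$. Letting $\delta\to0$, the worst case PoA is at least $2m-2$.
\end{theorem}

\begin{proof}
Bidder 1 always wins $M$ and pays $t+m\delta$. This gives the stated welfare,
and both expected utilities are $0$.

Suppose that one of the bidders deviates to $x$. His opponent bids $c+t$ on
$J$ and $c$ elsewhere, where $c$ is $0$ or $\delta$. Let $X$ be the sum of the
coordinates of $x$ that exceed $c$. Winning $M$ requires $x_J\ge c+t$, which
has probability at most $X/m$, and is worth at most $m-1$. On the other hand,
an item $j$ with $x_j>c$ is won whenever $J\ne j$, so the expected payment is
at least $(m-1)X/m$. The deviation thus has expected utility at most $0$.
\end{proof}

\section{Bayesian Price of Anarchy}\label{sec:bayes}

Now the profile of valuations $v$ is drawn from a known prior $Q$, and each
bidder sees only his own valuation. In a \emph{Bayesian Nash equilibrium} he
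best responds given this information. The quantities $\SW$, $U$, $\REV$ and
$\OPT$ now include an expectation over $v$, and we assume that $\OPT$ is
finite.

The bounds in \cite{HKMN} are $4\beta$ for product priors over
$\beta$-fractionally subadditive valuations, and $4mn+2$ for arbitrary priors.
For product priors we add to our deviation the resampling of valuations used
in \cite{BR,HKMN,FFGL}; the bounds obtained match or follow from those of
\cite{ST,FFGL,MPH}.

\begin{theorem}
If $Q$ is a product distribution, the three bounds of Theorem~\ref{thm:main}
hold for every Bayesian Nash equilibrium.
\end{theorem}

\begin{proof}
Define $y,y',A,B$ as in Lemma~\ref{lem:split}, from the equilibrium bids $b$.
Draw a profile $w\sim Q$ independently of $b$ and $y'$. Let $O_1,\dots,O_n$ be
optimal for $w$, and put $f(S)=\sum_iw_i(O_i\cap S)$.

Since $Q$ is a product, bidder $i$ faces the same distribution of $b_{-i}$
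whatever his valuation is. With valuation $w_i$, he can sample $w_{-i}$ and
$y'$ himself and deviate as in the lemma. Averaging over $w_i$ gives
(\ref{eq:dev}) with $w_i$ in place of $v_i$, and hence $\E[f(A)]\le k\,\SW$.
Exchanging $y$ and $y'$ preserves the distribution of $(w,y,y')$, so
$\E[f(A)+f(B)]\le2k\,\SW$.

As in Theorem~\ref{thm:main}, in every outcome $f(A)+f(B)$ is at least
$f(M)/\beta$ under (\ref{eq:two}), and at least $f(M)$ when $M$ is the only
lot. Since $\E[f(M)]=\OPT$, the bounds follow.
\end{proof}

\begin{theorem}
For an arbitrary prior and general valuations, every Bayesian Nash equilibrium
satisfies $\OPT\le2mn\,\SW$.
\end{theorem}

\begin{proof}
Let $z=\sum_jp_j$. Conditioned on $v_i$, let bidder $i$ draw an independent
copy $z'$ of $z$ and bid $z'+\epsilon$ on every item. By symmetry he wins $M$
with probability at least $1/2$. Letting $\epsilon\to0$ and averaging over
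$v_i$,
\[
\E[u_i(b)]\ge\tfrac12\E[v_i(M)]-m\,\REV.
\]
Summing over $i$ gives $\OPT/2\le U+mn\,\REV\le mn\,\SW$.
\end{proof}

\end{document}
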